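# Complex hyperbolic bending by an explicit bi-Lipschitz map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Apanasov's theorem that a small bending of a Fuchsian group $G\subset PO(2,1)\subset PU(2,1)$ along a simple closed geodesic is induced by an equivariant quasiconformal homeomorphism of the closed complex hyperbolic plane. The homeomorphism is glued from copies of one map, which is given by a formula and is bi-Lipschitz in the Bergman metric. Discreteness of the bent group is a by-product. The proof uses no fundamental polyhedra, stability theorems or flows. It applies to geodesics of any length and gives an explicit range of angles.

## 1. Introduction

Let $M=\mathbb H^2_{\mathbb C}/G$ be a complex hyperbolic surface, where $G\subset PU(2,1)$ is discrete and torsion free. Its deformations are described by the space $\mathcal R_0(G)$ of discrete faithful representations $G\to PU(2,1)$ and by the Teichmüller space $\mathcal T(G)=\mathcal R_0(G)/PU(2,1)$. One would like to know which deformations come from quasiconformal homeomorphisms of the closed ball $\overline{\mathbb H^2_{\mathbb C}}$. Here *quasiconformal* refers to the Bergman metric in the interior and to the Carnot–Carathéodory (equivalently, Cygan) metric on the sphere at infinity.

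In real hyperbolic geometry, bending along totally geodesic hypersurfaces supplies many such deformations [JM, Ko]. The other rank one geometries leave less room. Quasiconformal maps of the quaternionic and octonionic boundary spheres come from isometries [P], and a cocompact lattice in $PU(1,1)$ still preserves a complex geodesic after a small deformation in $PU(2,1)$ [G1]. According to a theorem of Apanasov [A1, Theorem 4.7], surface groups in $PO(2,1)$ can nevertheless be bent quasiconformally; see also [A2, Theorem 5.1].

Our aim is a simple proof of that theorem. It is the case $k=1$ of the following statement, with $S$ a surface of genus $p\ge2$. We normalize the holomorphic curvature to be $-1$.

**Theorem 4.8.** *Let $G\subset PO(2,1)\subset PU(2,1)$ be a torsion free discrete group with $S=\mathbb H^2_{\mathbb R}/G$ orientable, and let $\alpha_1,\dots,\alpha_k\subset S$ be disjoint simple closed geodesics. Choose $\delta>0$ so that distinct lifts of these geodesics are at distance at least $2\delta$, and define $\eta_0\in(0,\pi/4]$ by*
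$$\sqrt2\,\sin\eta_0=\min\{1,\sinh(\delta/2)\}.$$
*For $\eta\in(-\eta_0,\eta_0)^k$, let $\rho_\eta$ be the representation obtained by bending $G$ through the angle $\eta_j$ along each $\alpha_j$. Then $\rho_\eta$ is discrete and faithful, and $\rho_\eta(\gamma)=F_\eta\gamma F_\eta^{-1}$ for all $\gamma\in G$, where $F_\eta$ is a quasiconformal homeomorphism of $\overline{\mathbb H^2_{\mathbb C}}$ that is bi-Lipschitz on $\mathbb H^2_{\mathbb C}$.*

The deformation is non-trivial, and we recover [A1, Corollary 4.8] with the number of parameters given in [A2, Corollary 5.2].

**Corollary 4.9.** *If $S$ has finite area, then $\eta\mapsto[\rho_\eta]$ embeds $(-\eta_0,\eta_0)^k$ in $\mathcal T(G)$. For a closed surface of genus $p\geq 2$ one may take $k=3p-3$.*

The argument in [A1] first deforms $G$ to make the geodesic short. It then uses a collar inequality, Dirichlet polyhedra, a tessellation argument and an isomorphism theorem for limit sets. Discreteness of small deformations was later studied with polyhedra bounded by packs, by Parker and Platis [PP] and by Platis [Pl]. For closed $S$ it also follows from the stability of convex cocompact groups [Co]. Discreteness does not by itself provide a quasiconformal conjugacy of the ball. Such a conjugacy has to preserve the contact structure at infinity, and the usual tools for arranging this are contact flows [KR] and Gray's stability theorem. For the quasiconformal stability of Schottky groups, see Aebischer and Miner [AM].

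We avoid all of these steps. We write down a bi-Lipschitz map that is the identity on one side of a wedge and a rotation on the other. Thin wedges around the lifts of the geodesics are disjoint, so copies of this map fit together to a local homeomorphism, and completeness makes it a global one. Apart from basic hyperbolic and Riemannian geometry, the only result quoted in the proof is the classical extension of bi-Lipschitz maps to the sphere at infinity.

Several ingredients are borrowed. The representations $\rho_\eta$, and the plan of interpolating the rotation angle across a wedge, are those of [A1]. The bending cocycle is standard [EM, JM]. Pulling back walls by the projection to $\mathbb H^2_{\mathbb R}$ is the idea behind packs [PP]. Our coordinates are a variant of the logarithmic coordinates used in [BFP], and our formula adapts the known lifting of area-preserving plane maps to contact maps of the Heisenberg group [CT]. What we add is the formula (4.2), its bi-Lipschitz estimate, and the resulting short route to the theorem.

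## 2. The Bergman metric in coordinates along a geodesic

On $\mathbb C^3$ consider the forms
$$q(Z)=Z_3^2-Z_1Z_2,\qquad \langle Z,Z\rangle=|Z_3|^2-\operatorname{Re}(Z_1\overline Z_2).$$
The space $\mathbb H^2_{\mathbb C}$ consists of the complex lines on which $\langle Z,Z\rangle<0$, and $\mathbb H^2_{\mathbb R}$ consists of those spanned by real vectors. The group $PO(2,1)$ is given by the real matrices preserving $q$. See [G2] for background.

On a negative line, $Z_1/Z_2$ has positive real part. The line is therefore spanned by a unique vector $(e^{\tau/2},e^{-\tau/2},w)$ with $|\operatorname{Im}\tau|<\pi/2$. Writing $\tau=\xi+i\psi$ and $w=re^{i\theta}$, we obtain
$$\mathbb H^2_{\mathbb C}=\{(\tau,w):\ |\psi|<\pi/2,\ \ s:=\cos\psi-|w|^2>0\}.\tag{2.1}$$
In particular $|w|<1$ and $s\le1$.

Let $A\subset\mathbb H^2_{\mathbb R}$ be the geodesic $\{\psi=0,\ w=0\}$. The translations along $A$ are the maps $(\tau,w)\mapsto(\tau+\ell,w)$, $\ell\in\mathbb R$. They commute with the rotations
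$$U_t(\tau,w)=(\tau,e^{it}w),\qquad U_t\in PU(2,1),$$
about the complex geodesic $\{w=0\}$ containing $A$.

Define a real 1-form $\sigma$ by
$$2\,\partial s=i\sin\psi\,d\tau-2\bar w\,dw=ds+i\sigma,\qquad \sigma=\sin\psi\,d\xi-2r^2d\theta.\tag{2.2}$$
Since $s=-\langle Z,Z\rangle$ for a holomorphic lift $Z$, the Bergman metric is the complex Hessian of $-4\log s$:
$$g=\frac{ds^2+\sigma^2}{s^2}+\frac{\cos\psi\,|d\tau|^2+4|dw|^2}{s}.\tag{2.3}$$
We compare it with the Euclidean metric $g_E=|d\tau|^2+|dw|^2$.

**Lemma 2.4.** *We have $g_E/s\le3g$.*

*Proof.* By (2.2), $\sin^2\psi\,|d\tau|^2\le2(ds^2+\sigma^2)+8|dw|^2$. As $s\le1$, the right side is at most $2sg$. By (2.3) we also have $\cos^2\psi\,|d\tau|^2+|dw|^2\le sg$. Add the two inequalities. $\square$

The result we quote goes back to Mostow [M]. See also [P, Bo] and, for general Gromov hyperbolic spaces, [BS, Chapter 5].

**Theorem 2.5.** *Every bi-Lipschitz homeomorphism of $\mathbb H^2_{\mathbb C}$ extends to a homeomorphism of $\overline{\mathbb H^2_{\mathbb C}}$ whose restriction to the sphere at infinity is quasiconformal for the Carnot–Carathéodory metric.*

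## 3. Wedges over collars

The plane $\mathbb H^2_{\mathbb R}$ has curvature $-1/4$. For a real negative vector $X$ with $X_1>0$, the signed distance $D$ from $A$ to $[X]$ is given by $\sinh(D/2)=X_3/\sqrt{-q(X)}$. We call $\{D>0\}$ the positive side of $A$.

**Lemma 3.1.** *There is a continuous $PO(2,1)$-equivariant map $\Pi:\mathbb H^2_{\mathbb C}\to\mathbb H^2_{\mathbb R}$ such that the signed distance $D$ from $A$ to $\Pi(\tau,w)$ has the sign of $\operatorname{Re}w$, and*
$$\sinh(|D|/2)\le\sqrt2\,|\operatorname{Re}w|\qquad\text{whenever } |\operatorname{Re}w|\le|\operatorname{Im}w|.$$

*Proof.* The point $(\tau,w)$ has a representative with $q(Z)=-1$, unique up to sign:
$$Z=(e^{\tau/2},e^{-\tau/2},w)\big/\sqrt{1-w^2},$$
where we take the principal square root. Its real part $X$ satisfies
$$2q(X)=\operatorname{Re}q(Z)+\langle Z,Z\rangle<-1.$$
Hence $\Pi(\tau,w)=[X]$ defines a continuous equivariant map to $\mathbb H^2_{\mathbb R}$. Both $e^{\tau/2}$ and $\sqrt{1-w^2}$ have argument in $(-\pi/4,\pi/4)$, so $X_1>0$. Thus $D$ has the sign of $X_3$, and $\sinh(|D|/2)\le\sqrt2\,|X_3|$.

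Write $w=x+iy$ and $\sqrt{1-w^2}=a+ib$, with $a>0$. Then $ab=-xy$ and $a^2-y^2=1-x^2+b^2>0$. Therefore
$$X_3=\frac{ax+by}{a^2+b^2}=x\cdot\frac{a^2-y^2}{a(a^2+b^2)},$$
and the last fraction lies in $(0,1/a]$. If $|x|\le|y|$, then $a^2=1-x^2+y^2+b^2\ge1$. Both claims follow. $\square$

Given $\delta>0$, define $\eta_0$ as in Theorem 4.8, and consider the closed wedge
$$W=\{(\tau,w):\ |\operatorname{Re}w|\le|w|\sin\eta_0\}.\tag{3.2}$$
Its complement consists of the two open sets $H^\pm=\{\pm\operatorname{Re}w>|w|\sin\eta_0\}$. Since $\eta_0\le\pi/4$ and $|w|<1$, the lemma gives the following.

**Corollary 3.3.** *The map $\Pi$ sends $W$ into the open $\delta$-neighborhood of $A$. It sends $H^+$ to the positive side of $A$, and $H^-$ to the negative side.* $\square$

## 4. Bending along disjoint closed geodesics

We begin with the elementary map. Let $\phi$ be a smooth orientation-preserving diffeomorphism of the circle $\mathbb R/2\pi\mathbb Z$, and put
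$$f(re^{i\theta})=\frac{r}{\sqrt{\phi'(\theta)}}\,e^{i\phi(\theta)},\qquad f(0)=0.\tag{4.1}$$
This homeomorphism of $\mathbb C$ is positively homogeneous of degree one and preserves the form $r^2d\theta$. Its inverse is the map associated with $\phi^{-1}$. Define
$$\Phi(\xi+i\psi,\,w)=\Big(\xi+i\arg\lambda,\ \frac{f(w)}{\sqrt{|\lambda|}}\Big),\qquad \lambda=s+|f(w)|^2+i\sin\psi.\tag{4.2}$$
As $\operatorname{Re}\lambda>0$, we may take $|\arg\lambda|<\pi/2$.

**Lemma 4.3.** *The map $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb H^2_{\mathbb C}$ that commutes with the translations along $A$.*

*Proof.* The commutation is clear. Directly from (4.2),
$$\Phi^*s=\frac{s}{|\lambda|},\qquad \Phi^*\sin\psi=\frac{\sin\psi}{|\lambda|},\qquad \Phi^*\sigma=\frac{\sigma}{|\lambda|}.\tag{4.4}$$
The last identity holds where $w\ne0$, and uses the invariance of $r^2d\theta$ under $f$. By the first identity, $\Phi$ is a continuous map of the domain (2.1) to itself.

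A point is determined by the three quantities $\xi$, $(\sin\psi)/s$ and $w/\sqrt s$, because
$$e^{i\psi}/s=1+|w|^2/s+i(\sin\psi)/s.$$
The map $\Phi$ preserves the first two and applies $f$ to the third. So $\Phi$ is invertible, and its inverse is the map (4.2) associated with $\phi^{-1}$. It therefore suffices to prove that $\Phi$ is Lipschitz.

The number $\lambda$ is obtained from the unit complex number $e^{i\psi}=s+r^2+i\sin\psi$ by replacing $r^2$ with $r^2/\phi'(\theta)$. Hence $|\lambda|$ is bounded above and away from zero. By homogeneity, $f$ has bounded first derivatives on $\mathbb C\setminus\{0\}$. Consequently $\log|\lambda|$ and $\Phi$ have bounded Euclidean first derivatives on $\{w\ne0\}$. On this set, (2.3), (4.4) and Lemma 2.4 give
$$\begin{aligned}
\Phi^*g&\le\Big(\frac{ds}{s}-d\log|\lambda|\Big)^2+\frac{\sigma^2}{s^2}+\frac{4|\lambda|\,\Phi^*g_E}{s}\\
&\le2\,\frac{ds^2+\sigma^2}{s^2}+C\,\frac{g_E}{s}\ \le\ (2+3C)\,g,
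\end{aligned}$$
where $C$ depends only on $\phi$. The set $\{w=0\}$ has real codimension two, so paths can be perturbed to avoid it. Since $\Phi$ is continuous, it is Lipschitz on the whole space. $\square$

Now fix a smooth function $\chi$ on the circle with $\chi=1$ where $\cos\theta\ge\sin\eta_0$, with $\chi=0$ where $\cos\theta\le-\sin\eta_0$, and with $|\chi'|\le1/\eta_0$. This is possible because the two remaining arcs have length $2\eta_0$. For $|t|<\eta_0$, the map $\phi(\theta)=\theta+t\chi(\theta)$ is a diffeomorphism. Let $\Phi_t$ be the corresponding map (4.2). Where $\phi'=1$ we have $\lambda=e^{i\psi}$, so
$$\Phi_t=\mathrm{id}\ \text{ on }H^-,\qquad \Phi_t=U_t\ \text{ on }H^+.\tag{4.5}$$

Next we recall the bent representation. Let $G$, $\alpha_j$, $\delta$ and $\eta$ be as in Theorem 4.8. A suitable $\delta$ always exists, since $\bigcup\alpha_j$ is a compact embedded submanifold of $S$. The open $\delta$-neighborhoods $N_B$ of the lifts $B$ are pairwise disjoint and form a locally finite family.

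Choose a positive side of each $\alpha_j$. For a lift $B$ of $\alpha_j$, take an orientation-preserving $h\in PO(2,1)$ that carries $A$ to $B$ and matches the positive sides. Set
$$U_B=hU_{\eta_j}h^{-1},\qquad \Phi_B=h\Phi_{\eta_j}h^{-1},\qquad W_B=hW.$$
The element $h$ is unique up to a translation along $A$, so these objects do not depend on it. In particular, for $\gamma\in G$,
$$U_{\gamma B}=\gamma U_B\gamma^{-1},\qquad \Phi_{\gamma B}=\gamma\Phi_B\gamma^{-1},\qquad W_{\gamma B}=\gamma W_B.$$

Call the components of $\mathbb H^2_{\mathbb R}\setminus\bigcup B$ *plaques*, and let $B^+$ and $B^-$ be the plaques adjacent to $B$ on its positive and negative sides. The plaques and the lifts are the vertices and the edges of a tree. So, having fixed a plaque $P_0$, we can assign to each plaque $P$ an element $c(P)\in PU(2,1)$, in exactly one way, such that
$$c(P_0)=1,\qquad c(B^+)=c(B^-)\,U_B\quad\text{for every lift } B.$$
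For $\gamma\in G$, the assignment $P\mapsto c(\gamma P)\gamma$ satisfies the same recursion. It therefore differs from $c$ by a constant left factor, which we denote by $\rho_\eta(\gamma)$:
$$c(\gamma P)\,\gamma=\rho_\eta(\gamma)\,c(P)\qquad\text{for all }P.\tag{4.6}$$
This identity shows that $\rho_\eta$ is a homomorphism. It depends real analytically on $\eta$, and $\rho_0$ is the inclusion.

This is the bending deformation of [A1, (4.5)]. Indeed, let $k=1$, conjugate so that $A$ is a lift with $h=1$, and take $P_0=A^-$. Then $\rho_\eta$ is the identity on the stabilizer $G_1$ of $A^-$. If the geodesic separates $S$, then $\rho_\eta$ conjugates the other factor $G_2=\operatorname{Stab}(A^+)$ by $U_\eta$. If it does not, then $\rho_\eta$ sends a stable letter $g_2$ with $g_2A^-=A^+$ to $U_\eta g_2$.

We now glue the maps $\Phi_B$. By Corollary 3.3, $W_B\subset\Pi^{-1}(N_B)$. So the wedges form a locally finite family of closed sets, and the sets
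$$O_B=\Pi^{-1}(N_B),\qquad O_P=\Pi^{-1}(P)\setminus\bigcup_BW_B$$
form an open cover of $\mathbb H^2_{\mathbb C}$. Define
$$F_\eta=c(B^-)\,\Phi_B\ \text{ on }O_B,\qquad F_\eta=c(P)\ \text{ on }O_P.\tag{4.7}$$
Two distinct sets of the same kind are disjoint, and $O_B$ meets $O_P$ only if $P=B^\pm$. By Corollary 3.3 and (4.5), $\Phi_B$ is the identity on $O_B\cap O_{B^-}$ and equals $U_B$ on $O_B\cap O_{B^+}$. Hence the definitions agree on overlaps. By (4.6),
$$F_\eta\circ\gamma=\rho_\eta(\gamma)\circ F_\eta\qquad\text{for all }\gamma\in G.$$

Let $L$ be a common bi-Lipschitz constant of $\Phi_{\eta_1},\dots,\Phi_{\eta_k}$. Near every point, $F_\eta$ coincides with an $L$-bi-Lipschitz homeomorphism of $\mathbb H^2_{\mathbb C}$. Thus it is a local homeomorphism, and it changes the lengths of paths by a factor between $1/L$ and $L$.

Use $F_\eta$ to pull back the smooth structure and the metric $g$. The resulting Riemannian distance is within a factor $L$ of the original one, so it is complete. A local isometry from a complete connected Riemannian manifold to a connected one is a covering, and $\mathbb H^2_{\mathbb C}$ is simply connected. So $F_\eta$ is an isometry from the new distance onto the original one. In other words, it is an $L$-bi-Lipschitz homeomorphism of $\mathbb H^2_{\mathbb C}$, and in particular it is quasiconformal there.

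It follows that $\rho_\eta(\gamma)=F_\eta\gamma F_\eta^{-1}$. Hence $\rho_\eta$ is faithful, and its image acts properly discontinuously and so is discrete. By Theorem 2.5, $F_\eta$ extends to a quasiconformal homeomorphism of the closed ball, and the extension is equivariant by continuity. We have proved:

**Theorem 4.8.** *Let $G\subset PO(2,1)$ be a torsion free discrete group with orientable quotient $S$, let $\alpha_1,\dots,\alpha_k\subset S$ be disjoint simple closed geodesics, and let $\eta_0$ be as in the Introduction. For every $\eta\in(-\eta_0,\eta_0)^k$, the bent representation $\rho_\eta$ lies in $\mathcal R_0(G)$. It is induced by an equivariant quasiconformal homeomorphism $F_\eta$ of $\overline{\mathbb H^2_{\mathbb C}}$ that is bi-Lipschitz on $\mathbb H^2_{\mathbb C}$.* $\square$

**Corollary 4.9.** *If $S$ has finite area, then $\eta\mapsto[\rho_\eta]$ embeds $(-\eta_0,\eta_0)^k$ in $\mathcal T(G)$. For a closed surface of genus $p\ge2$ one may take $k=3p-3$.*

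*Proof.* The map is continuous, and the projection $\mathcal R_0(G)\to\mathcal T(G)$ is open. So it suffices to show that
$$h_n\,\rho_{\eta^{(n)}}\,h_n^{-1}\to\rho_\eta,\qquad h_n\in PU(2,1),$$
implies $\eta^{(n)}\to\eta$. Constant sequences then give injectivity.

Write $c_n$ and $c$ for the assignments belonging to $\eta^{(n)}$ and $\eta$. Fix a plaque $P$, and put $m_n=c(P)^{-1}h_nc_n(P)$. By (4.6), $m_n\gamma m_n^{-1}\to\gamma$ for every $\gamma$ in the stabilizer of $P$. This stabilizer is non-elementary, because each component of $S\setminus\bigcup\alpha_j$ has negative Euler characteristic. It therefore contains hyperbolic elements with four distinct attracting fixed points $z_1,\dots,z_4$, and $m_nz_i\to z_i$. These points lie on the smooth conic $\{q=0\}$, so they form a projective frame. Hence $m_n\to1$, that is, $h_nc_n(P)\to c(P)$.

Taking $P=B^\pm$, we get $c_n(B^-)^{-1}c_n(B^+)\to U_B$. For a lift $B$ of $\alpha_j$, this says that $\eta^{(n)}_j\to\eta_j$. The last assertion follows by choosing a pants decomposition. $\square$

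**Remark 4.10.** The Kähler form is a constant multiple of $d(\sigma/s)$, and $\Phi$ preserves $\sigma/s$ by (4.4). So $F_\eta$ is a smooth symplectic map away from the complex geodesics that contain the lifts $B$.

The family $F_\eta$ is also continuous in $\eta$. In the interior this is visible from the formulas. The constant $L$ is locally bounded in $\eta$, so by the Morse lemma the family is locally equicontinuous on the closed ball, and continuity extends to the boundary.

**Remark 4.11.** In the coordinates (2.1), the elementary map of [A1, §4] is $(\tau,re^{i\theta})\mapsto(\tau,re^{i\phi(\theta)})$, with $\phi$ piecewise linear. It pulls $\sigma$ back to $\sin\psi\,d\xi-2r^2\phi'(\theta)\,d\theta$, which is not a multiple of $\sigma$ at generic points where $\phi'\ne1$. On the sphere at infinity, $\sigma$ defines the contact structure, and smooth quasiconformal maps must preserve that structure [KR]. So that map cannot be used unchanged. The factor $1/\sqrt{\phi'}$ in (4.1) and the rescaling by $|\lambda|$ in (4.2) supply the correction.

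## References

[AM] B. Aebischer and R. Miner, Deformation of Schottky groups in complex hyperbolic space. Comm. Anal. Geom. **7** (1999).

[A1] B. Apanasov, Bending deformations of complex hyperbolic surfaces. J. Reine Angew. Math. **492** (1997), 75–91. Numbering as in arXiv:math/9608210.

[A2] B. Apanasov, Deformations and stability in complex hyperbolic geometry. arXiv:math/9712281.

[BFP] Z. Balogh, K. Fässler and I. Platis, Modulus method and radial stretch map in the Heisenberg group. Ann. Acad. Sci. Fenn. Math. **38** (2013), 149–180.

[Bo] M. Bourdon, Mostow type rigidity theorems. Handbook of Group Actions IV, Adv. Lect. Math. **41**, International Press, 139–188.

[BS] S. Buyalo and V. Schroeder, Elements of Asymptotic Geometry. European Math. Soc., 2007.

[CT] L. Capogna and P. Tang, Uniform domains and quasiconformal mappings on the Heisenberg group. Manuscripta Math. **86** (1995), 267–281.

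[Co] K. Corlette, Hausdorff dimensions of limit sets I. Invent. Math. **102** (1990), 521–541.

[EM] D. Epstein and A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces. London Math. Soc. Lecture Notes **111**, 1987, 113–253.

[G1] W. Goldman, Representations of fundamental groups of surfaces. Lecture Notes in Math. **1167**, Springer, 1985, 95–117.

[G2] W. Goldman, Complex Hyperbolic Geometry. Oxford Univ. Press, 1999.

[JM] D. Johnson and J. Millson, Deformation spaces associated to compact hyperbolic manifolds. Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 48–106.

[KR] A. Korányi and H. M. Reimann, Quasiconformal mappings on the Heisenberg group. Invent. Math. **80** (1985), 309–338.

[Ko] C. Kourouniotis, Deformations of hyperbolic structures. Math. Proc. Cambridge Philos. Soc. **98** (1985), 247–261.

[M] G. D. Mostow, Strong Rigidity of Locally Symmetric Spaces. Princeton Univ. Press, 1973.

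[P] P. Pansu, Métriques de Carnot–Carathéodory et quasiisométries des espaces symétriques de rang un. Ann. of Math. **129** (1989), 1–60.

[PP] J. Parker and I. Platis, Open sets of maximal dimension in complex hyperbolic quasi-Fuchsian space. J. Differential Geom. **73** (2006), 319–350.

[Pl] I. Platis, Quakebend deformations in complex hyperbolic quasi-Fuchsian space. Geom. Topol. **12** (2008), 431–459.
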